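\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\osc}{osc}
\def\bR{\mathbb{R}}
\def\bM{\mathbb{M}}
\def\cD{\mathcal{D}}
\def\cI{\mathcal{I}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\Id{\mathrm{Id}}
\def\eps{\varepsilon}

\title[The optimal range of solvability]
{The optimal range of solvability for elliptic and parabolic
equations with $B(\bR^{2},VMO)$ coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nondivergence form equations, measurable coefficients,
partially VMO coefficients, Sobolev spaces, sharp exponents}
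\subjclass[2020]{35K10, 35J15, 35B45}

\begin{document}

\begin{abstract}
The exact range of $p$ is found in the theorem of Dong and Krylov on the
$W^{1,2}_p$-solvability of nondivergence form parabolic equations whose
leading coefficients are measurable in $(t,x^1,x^2)$ and almost VMO in the
remaining variables. For eigenvalues in $[\delta,\delta^{-1}]$ it is
$|1-2/p|<\delta^{2}$, and the same range is obtained for elliptic equations.
Their additional hypothesis on $a^{11}+a^{22}$ can be removed for $p$ near $2$
if $\delta>1/3$, and cannot be removed for any $p$ if $\delta\le1/3$. For
coefficients measurable in $(t,x^1)$ the exact range is $|1-2/p|<\delta$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the set of exponents $p$ for which the parabolic equation
\begin{equation}\label{par}
Lu-\lambda u=f,\qquad Lu=-u_t+a^{jk}D_{jk}u+b^jD_ju+cu,
\end{equation}
with $f\in L_p$ is uniquely solvable in $W^{1,2}_p$. Throughout, functions are
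real, the coefficients are measurable, and for some $\delta\in(0,1)$ and $K\geq 0$
\begin{equation}\label{ell}
a^{jk}=a^{kj},\quad \delta|\xi|^2\le a^{jk}\xi^j\xi^k\le\delta^{-1}|\xi|^2,
\quad |b^j|+|c|\le K .
\end{equation}
We ask the same question in $W^2_p$ for the elliptic equation
\begin{equation}\label{eleq}
Mu-\lambda u=f,\qquad Mu=a^{jk}D_{jk}u+b^jD_ju+cu .
\end{equation}

Every $p\in(1,\infty)$ is admissible when $a=(a^{jk})$ has vanishing mean
oscillation (VMO) in $x$; see \cite{CFL,Kr07}. Much of this theory survives
if $a$ is only measurable in one space variable \cite{KK,Kr09,D12}. With two
such variables the admissible $p$ depend on $\delta$. Dong and Krylov
\cite{DK} treated coefficients measurable in $(t,x^1,x^2)$ and almost VMO in the
other variables. Relying on a two-dimensional estimate from \cite{Kr70}, they
proved solvability for $2<p<2+\theta_0$ with an unspecified
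$\theta_0(\delta)>0$, and for $p=2$ under stronger assumptions. In the
parabolic case they also required $a^{11}+a^{22}$ to have uniformly small local
oscillation in $(x^1,x^2)$. We call this the \emph{trace condition}. A version
with mixed norms is in \cite{Kr19}, and \cite{D20} is a survey.

More is known in the lowest dimensions. For elliptic equations in the plane the
critical exponents are $2/(1\pm\delta^2)$. This comes from Astala's theorem on
quasiconformal maps \cite{As,AIM} and the examples of Astala, Faraco, and
Sz\'ekelyhidi \cite{AFS}. For $u_t=a(t,x)u_{xx}+f$ on the line, Dong and Li
\cite{DL}, improving on \cite{Kr16}, recently showed that the $W^{1,2}_p$
estimate holds for $|p-2|<c\delta$ and fails at $p=2/(1\pm\delta)$. They left
the exact interval undetermined.

Two questions are thus raised by \cite{DK}: what is the true range of $p$, and
is the trace condition needed? In every dimension we prove the following
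(Theorems \ref{main}, \ref{mainell}, and \ref{sharp}).
\begin{itemize}
\item The parabolic and elliptic theorems of \cite{DK} hold exactly for
$$
\frac2{1+\delta^2}<p<\frac2{1-\delta^2}.
$$
It is enough to impose the trace condition in the mean, and it is not needed
if $a$ is almost VMO in $(t,x^3,\dots,x^d)$.
\item With no trace condition, solvability holds if $\delta>1/3$ and
$$
\frac{3-\delta}{1+\delta}<p<\frac{3-\delta}{2(1-\delta)} .
$$
The left endpoint is optimal. If $\delta\le1/3$, the a priori estimate fails
for every $p\in(1,\infty)$, including $p=2$.
\item For $a$ measurable in $(t,x^1)$ and almost VMO in the other variables, the
exact range is $2/(1+\delta)<p<2/(1-\delta)$. For $d=1$ this closes the gap
in \cite{DL}.
\end{itemize}
The right endpoint in the second item is not determined here. We only show
that ours is within $(1-\delta)/(2+2\delta)$ of the best one.

The argument has three steps. First we bound certain singular integrals of the
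heat operator with Burkholder's constant $p^*-1$, where $p^*=\max(p,p/(p-1))$.
This is a parabolic counterpart of the recent solution of Iwaniec's conjecture
\cite{A+} (see also \cite{Gu}), and it takes the place of quasiconformal
methods. Next we add the remaining variables. As in \cite{DK}, we estimate a
sharp function of a part of the Hessian. However, instead of an $L_2$ theory
we integrate positive supersolutions over these variables and apply an estimate
of F.-H.~Lin's type \cite{Lin}; this is what allows $p\le2$. Sharp functions of
small powers of derivatives were used earlier for fully nonlinear equations;
see \cite{DKL}. Finally, the coefficients are perturbed by the level set method
of Caffarelli and Peral \cite{CP}, in a form close to that of Shen \cite{Sh}.

Section \ref{sec2} contains the statements. The three steps occupy Sections
\ref{sec3}, \ref{sec4}, and \ref{sec5}, and the counterexamples are constructed in
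Section \ref{sec6}.

\section{Main results}\label{sec2}

We write $\cD u=(u_t,D^2u)$, $L_0u=-u_t+a^{jk}D_{jk}u$, and
$\bR^{d+1}_T=(-\infty,T)\times\bR^d$. The space $W^{1,2}_p$ consists of the $u$
with $u,Du,\cD u\in L_p$. Vectors and matrices carry the Euclidean norm, and
$\|\cdot\|_p$ is the $L_p$ norm over the whole space. By a cylinder we mean
$$
Q_r(t,x)=(t-r^2,t+r^2)\times\{y:|y-x|<r\},\qquad Q_r=Q_r(0,0).
$$
These are the balls of the metric $\max(|t-s|^{1/2},|x-y|)$. The cylinder $nQ$
is concentric with $Q$ and has $n$ times its radius. The average of $g$ over
$Q$ is $(g)_Q$, and
$$
\bM g(z)=\sup_{Q\ni z}(|g|)_Q,\qquad g^\#(z)=\sup_{Q\ni z}(|g-(g)_Q|)_Q .
$$

Fix $\nu\in(0,1)$. We consider four types of coefficients. Set $m=2$ for types
A, B, C and $m=1$ for type D, and let $d\ge m$. Write $x=(x',x'')$ with
$x'\in\bR^m$, and let $a'$ be the upper left $m\times m$ block of $a$. A
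measurable $a$ satisfying \eqref{ell} is called a \emph{model} of type
\begin{itemize}
\item[A] if $a=a(t,x')$, $\tr a'$ depends only on $t$, and the ratio of the
smaller eigenvalue of $a'$ to the larger one is at least $\nu^2$;
\item[B] if $a=a(x')$ and the same ratio is at least $\nu^2$;
\item[C] if $a=a(t,x')$ and the eigenvalues of $a'$ lie in $[\nu,\nu^{-1}]$;
\item[D] if $a=a(t,x^1)$ and $\nu\le a^{11}\le\nu^{-1}$.
\end{itemize}
For $\nu=\delta$ the conditions involving $\nu$ follow from \eqref{ell}. To
each type we attach a number $\kappa$ and the interval
$\cI=(1+\kappa,1+1/\kappa)$:
$$
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c}
\text{type}&\kappa&\cI\\ \hline
\text{A, B}&\dfrac{1-\nu^2}{1+\nu^2}&
\Big(\dfrac2{1+\nu^2},\dfrac2{1-\nu^2}\Big)\\
\text{C}&\dfrac{2(1-\nu)}{1+\nu}&
\Big(\dfrac{3-\nu}{1+\nu},\dfrac{3-\nu}{2(1-\nu)}\Big)\\
\text{D}&\dfrac{1-\nu}{1+\nu}&\Big(\dfrac2{1+\nu},\dfrac2{1-\nu}\Big)
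\end{array}
$$
Thus $p\in\cI$ means $\kappa(p^*-1)<1$. For type C the interval is nonempty
exactly when $\nu>1/3$.

From now on the type is fixed. A \emph{rotated model} is a function
$O^{*}a(t,Ox)O$, where $a$ is a model and $O$ is a constant orthogonal matrix.
As in \cite{Kr09}, we let the rough directions change from one cylinder to
another. Fix $R_0>0$.

\begin{assumption}[$\gamma$]\label{as}
For each cylinder $Q$ of radius at most $R_0$ there is a rotated model $\bar a$
such that $(|a-\bar a|)_Q\le\gamma$.
\end{assumption}

\begin{theorem}\label{main}
Let $p\in\cI$. There exist $\gamma=\gamma(d,\delta,\nu,p)>0$ and constants
$\lambda_0\ge0$, $N$ depending only on $d,\delta,\nu,p,K,R_0$ such that, under
Assumption \ref{as} $(\gamma)$, the following is true for each
$T\in(-\infty,\infty]$.

i) If $\lambda\ge\lambda_0$ and $u\in W^{1,2}_p(\bR^{d+1}_T)$, then, with all
norms in $L_p(\bR^{d+1}_T)$,
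\begin{equation}\label{est}
\lambda\|u\|+\sqrt\lambda\|Du\|+\|D^2u\|+\|u_t\|\le N\|Lu-\lambda u\|.
\end{equation}

ii) If $\lambda>\lambda_0$ and $f\in L_p(\bR^{d+1}_T)$, then \eqref{par} has
exactly one solution in $W^{1,2}_p(\bR^{d+1}_T)$.

iii) If $a$ is a model and $b^j=c=0$, then one may take $\lambda_0=0$ and
$N=N(d,\delta,\nu,p)$.
\end{theorem}

\begin{theorem}\label{mainell}
Let $d\ge2$ and $2/(1+\nu^2)<p<2/(1-\nu^2)$, and take $\gamma,\lambda_0,N$ from
Theorem \ref{main} for type B. Suppose that the coefficients are independent of
$t$, and that for each ball $B\subset\bR^d$ of radius at most $R_0$ there is a
rotated model $\bar a$ of type B with $(|a-\bar a|)_B\le\gamma$. Then
$$
\lambda\|u\|_p+\sqrt\lambda\|Du\|_p+\|D^2u\|_p\le N\|Mu-\lambda u\|_p
$$
for $\lambda\ge\lambda_0$ and $u\in W^2_p(\bR^d)$. For $\lambda>\lambda_0$ and
$f\in L_p(\bR^d)$ equation \eqref{eleq} has exactly one solution in
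$W^2_p(\bR^d)$. If $a$ is a model and $b^j=c=0$, one may take $\lambda_0=0$.
\end{theorem}

\begin{proof}
Apply \eqref{est} with $T=\infty$ to $u(x)\eta(t/n)$, where
$0\ne\eta\in C_0^\infty(\bR)$, divide by $n^{1/p}$, and let $n\to\infty$. This
gives the estimate. Models form a convex set containing $\Id$, so the
hypothesis also holds for $\theta a+(1-\theta)\Id$, $\theta\in[0,1]$.
Solvability now follows by the method of continuity.
\end{proof}

\begin{theorem}\label{sharp}
Let $\nu=\delta$ and $p\in(1,\infty)$. For types A, B, D assume that
$p\notin\cI$. For type C assume that
\begin{equation}\label{badC}
p\le\frac{3-\nu}{1+\nu}\quad\text{or}\quad
p\ge\frac{\min(2,1+7\nu^2)}{1-\nu^2}.
\end{equation}
Then there is a diagonal model $a$ for which the inequality
\begin{equation}\label{weak}
\|\cD u\|_p\le N(\|L_0u\|_p+\|u\|_p),\qquad u\in C_0^\infty(\bR^{d+1}),
\end{equation}
holds with no $N$. For types A and B one can take $a=a(x')$ with constant
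$\tr a'$, and the elliptic analogue of \eqref{weak} fails as well.
\end{theorem}

If $\nu\le1/3$, then every $p$ satisfies \eqref{badC}. Whenever \eqref{weak}
fails, $L_0-\lambda:W^{1,2}_p\to L_p$ is not bijective for any $\lambda$, by the open
mapping theorem. The new part of Theorem \ref{sharp} is type C. The critical
exponents for the other types appear in \cite{AFS} and \cite{DL}, and we
include these cases because the same proof covers them.

\begin{remark}
Let us compare Theorem \ref{main} with Theorem 2.6 of \cite{DK}. Given balls
$B'\subset\bR^2$ and $B''\subset\bR^{d-2}$ of the same radius, let
$\hat a(t,x')$ be the average of $a$ over $B''$ and $g(t)$ the average of
$\tr\hat a'$ over $B'$. Then $\bar a=g\hat a/\tr\hat a'$ is a model of type A with
$\nu=\delta$ and with $\delta^3$ in place of $\delta$ in \eqref{ell}, and
$$
|a-\bar a|\le|a-\hat a|+N(d,\delta)|\tr\hat a'-g|.
$$
Hence Assumption 2.5 $(\gamma)$ of \cite{DK} implies Assumption \ref{as}
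$(N\gamma)$, and only the mean oscillation of the trace matters. So Theorem 2.6
of \cite{DK} holds for $|1-2/p|<\delta^2$, and the best value of $\theta_0$
there is $2\delta^2/(1-\delta^2)$. Taking $\bar a=\hat a$, we see in the same way
that Theorem \ref{mainell} extends Theorem 2.8 of \cite{DK}, and that type C
covers Assumption 2.5 of \cite{DK} with the trace condition deleted.
\end{remark}

\section{Preliminary results}\label{sec3}

Let $\lambda>0$ and let $H=\partial_t-\Delta+\lambda$ act componentwise on
vector-valued functions. Recall that $H:W^{1,2}_p\to L_p$ is an isomorphism for
$1<p<\infty$ and that
\begin{equation}\label{heat}
\lambda\|u\|_p\le\|Hu\|_p,\qquad\|\cD u\|_p\le N\|Hu\|_p
\end{equation}
with $N$ independent of $\lambda$; see \cite{Kr08}.

We begin with a decomposition of the kind introduced by Br\'ezis and Strauss
\cite{BS}. Its use for singular integrals is an idea of Ouyang, Spector, and
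Stockdale \cite{OSS}. See \cite{BSA} for further applications and for its
connection with Iwaniec's problem.

\begin{lemma}\label{dec}
For $f\in L_2(\bR^{d+1};\bR^n)$ and $s>0$ there are $w\in W^{1,2}_2$ and
$\mu\in L_2$ such that
$$
f=Hw+\mu,\quad|\mu|\le s,\quad|\mu|=s\ \text{a.e. on }\{w\ne0\},\quad
\int\mu\cdot Hw\ge0 .
$$
\end{lemma}

\begin{proof}
Let $\beta_\eps(z)=sz(|z|^2+\eps^2)^{-1/2}$ and $\Lambda=s/\eps$. The map
$\beta_\eps$ is the gradient of a function whose Hessian lies between $0$ and
$\Lambda\,\Id$. Hence $z\mapsto\Lambda z-\beta_\eps(z)$ has Lipschitz constant at
most $\Lambda$, and
$$
w\mapsto(H+\Lambda)^{-1}(f+\Lambda w-\beta_\eps(w))
$$
is a contraction in $L_2$. Its fixed point $w_\eps\in W^{1,2}_2$ satisfies
$Hw_\eps+\mu_\eps=f$, where $\mu_\eps=\beta_\eps(w_\eps)$. For $w\in C_0^\infty$, and
by density for $w\in W^{1,2}_2$, we have $\int\beta_\eps(w)\cdot w_t=0$ and
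$\int\beta_\eps(w)\cdot(\lambda w-\Delta w)\ge0$. Therefore
$$
\int\mu_\eps\cdot(f-\mu_\eps)\ge0,\qquad
\|Hw_\eps\|_2^2+\|\mu_\eps\|_2^2\le\|f\|_2^2 .
$$
Along a sequence $\eps\to0$ we have $\mu_\eps\to\mu$ weakly in $L_2$, and
$w_\eps\to w$ weakly in $W^{1,2}_2$ and almost everywhere. Then $f=Hw+\mu$,
$|\mu|\le s$, and $\mu=sw/|w|$ where $w\ne0$. The inequality
$\int\mu\cdot(f-\mu)\ge0$ follows from the weak lower semicontinuity of the norm.
\end{proof}

The next proof uses the Burkholder--\v Sver\'ak function, whose quasiconvexity
is the main result of \cite{A+}, and the integration over its scales from
\cite{BM}. We adapt these ideas to the heat operator.

\begin{theorem}\label{key}
Let $Pu=P^0u_t+P^{jk}D_{jk}u+P^1u$, where $P^0,P^{jk},P^1$ are constant real
matrices of the same size. If $\|Pu\|_2\le\|Hu\|_2$ for all $u\in W^{1,2}_2$, then
$$
\|Pu\|_p\le(p^*-1)\|Hu\|_p,\qquad u\in W^{1,2}_p,\quad1<p<\infty .
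$$
\end{theorem}

\begin{proof}
The operator $\cT=PH^{-1}$ is bounded in each $L_p$ and has norm at most $1$ in
$L_2$. After the change $t\to-t$ its adjoint is an operator of the same kind.
So it suffices to estimate $\|\cT f\|_p$ for $1<p<2$ and $f\in C_0^\infty$.

For $\alpha,\beta\ge0$ and $s>0$ put
$$
\Phi_s(\alpha,\beta)=
\begin{cases}\alpha^2-\beta^2,&\alpha+\beta\le s,\\
2s\alpha-s^2,&\alpha+\beta>s.\end{cases}
$$
The first expression minus the second is $(s-\alpha)^2-\beta^2$. Hence
$\Phi_s\ge2s\alpha-s^2$ always, and $\Phi_s\ge\alpha^2-\beta^2$ if $\alpha\le s$.

Take $w,\mu$ from Lemma \ref{dec}. We claim that almost everywhere
\begin{equation}\label{ptw}
\Phi_s(|f|,|\cT f|)\ge|\mu|^2-|\cT\mu|^2+2\mu\cdot Hw .
\end{equation}
On $\{w\ne0\}$ we have $|\mu|=s$, so the left side is at least
$2\mu\cdot f-|\mu|^2=|\mu|^2+2\mu\cdot Hw$. On $\{w=0\}$ the Sobolev derivatives
$w_t$, $Dw$, and then $D^2w$ vanish almost everywhere. There $Hw=0$ and $Pw=0$, so
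that $f=\mu$ and $\cT f=\cT\mu$, and \eqref{ptw} follows from $|\mu|\le s$.
Integrating \eqref{ptw} we get
$$
\int\Phi_s(|f|,|\cT f|)\ge0\quad\text{for all }s>0 .
$$
A direct computation gives
$$
\int_0^\infty s^{p-3}\Phi_s(\alpha,\beta)\,ds
=\frac2{p(2-p)}\Big(\frac\alpha{p-1}-\beta\Big)(\alpha+\beta)^{p-1},
$$
and Fubini's theorem applies since $|\Phi_s|\le2(\alpha+\beta)\min(\alpha+\beta,s)$.
It remains to substitute $\alpha=|f|$, $\beta=|\cT f|$ in Burkholder's
elementary inequality \cite{Bu}
$$
\Big(\frac\alpha{p-1}\Big)^p-\beta^p\ge
p^{2-p}\Big(\frac\alpha{p-1}-\beta\Big)(\alpha+\beta)^{p-1},\qquad 1<p<2,
$$
and integrate.
\end{proof}

For a model $a$ define $h=\frac12\tr a'$ for types A and B, and $h=1$ for types C
and D. Then $\delta\le h\le\delta^{-1}$.

\begin{lemma}\label{low}
Let $d=m$, $p\in\cI$, and let $a$ be a model. For $\lambda\ge0$ and
$u\in W^{1,2}_p$,
$$
\lambda\|u\|_p+\|\cD u\|_p\le N(\delta,\nu,p)\|L_0u-\lambda hu\|_p ,
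$$
and $L_0-h:W^{1,2}_p\to L_p$ is an isomorphism. For type B these statements refer to
functions independent of $t$ and to the spaces $W^2_p(\bR^2)$, $L_p(\bR^2)$.
\end{lemma}

\begin{proof}
We divide the operator by $h$ and, for type A, take $\int_0^th(s)\,ds$ as the new
time. This reduces the lemma to the case $h=1$. The isomorphism property then
follows from the estimate by the method of continuity along
$\theta a+(1-\theta)\Id$. In proving the estimate we may assume $\lambda>0$.

For $\tau\in\bR$ and a symmetric $m\times m$ matrix $Z$ put $S=\tr Z$ and
$Y=\tau-S$. If $m=2$, put
$$
X=\big(\tau+eS,\ \sqrt{1-e^2}\,(Z^{11}-Z^{22}),\ 2\sqrt{1-e^2}\,Z^{12}\big),
$$
where $e=0$ for types A and B, and $e=(1-\nu)/2$ for type C. For type D put $e=1$
and $X=\tau+S$. We claim that
\begin{equation}\label{cone}
|Y|\le\kappa|X|\quad\text{if}\quad\tau=a^{jk}Z^{jk}.
\end{equation}

For type D this says $|a^{11}-1|\le\kappa(a^{11}+1)$, which is true. For types A
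and B we have $\tr a=2$. Hence
$$
Y=(a^{11}-1)(Z^{11}-Z^{22})+2a^{12}Z^{12},\qquad
(a^{11}-1)^2+(a^{12})^2\le\kappa^2,
$$
and \eqref{cone} follows from Cauchy's inequality.

For type C let $z_1,z_2$ be the eigenvalues of $Z$. Then
\begin{align*}
|X|^2&=(\tau+eS)^2+(1-e^2)(z_1-z_2)^2\\
&=Y^2+(3-\nu)\big(\tau S-(1+\nu)z_1z_2\big).
\end{align*}
The number $a^{jk}Z^{jk}$ lies in the convex hull of the four numbers
$\nu^{\pm1}z_1+\nu^{\pm1}z_2$. Since $\kappa<1$, the function $Y^2-\kappa^2|X|^2$ is
convex in $\tau$, and it suffices to check these four values. For $\tau=\nu S$ we
have $\kappa|\tau+eS|=|Y|$. For $\tau=S/\nu$ we have $\kappa|\tau+eS|=(2-\nu)|Y|$.
For $\tau=z_1/\nu+\nu z_2$ write $z_1=\nu\alpha$, $z_2=\beta$. Then
$Y=(1-\nu)(\alpha-\beta)$ and
$$
|X|^2=\frac{(1+\nu)^2}4(\alpha-\beta)^2+\frac{(3-\nu)(1+\nu)}4(\alpha+\beta)^2
\ge\frac{Y^2}{\kappa^2}.
$$
The fourth value is symmetric to the third, and \eqref{cone} is proved.

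Now substitute $\tau=u_t+\lambda u$ and $Z=D^2u$. Then $Y=Hu$, and $X=Pu$ with $P$
of the form considered in Theorem \ref{key}. If $z=\lambda+i\omega$ is the symbol
of $\partial_t+\lambda$, the squared length of the symbol of $P$ is
$$
\big|z-e|\xi|^2\big|^2+(1-e^2)|\xi|^4=|z|^2-2e\lambda|\xi|^2+|\xi|^4
\le\big|z+|\xi|^2\big|^2 .
$$
Therefore $\|Pu\|_p\le(p^*-1)\|Hu\|_p$. For $u$ independent of $t$ the same follows
by considering $u(x)\eta(t/n)$ with $n\to\infty$.

Let $f=L_0u-\lambda u$, so that $\tau+f=a^{jk}Z^{jk}$. By \eqref{cone},
$|Hu|\le\kappa|Pu|+2|f|$, whence
$$
\|Hu\|_p\le\kappa(p^*-1)\|Hu\|_p+2\|f\|_p .
$$
As $\kappa(p^*-1)<1$, the lemma follows from \eqref{heat}.
\end{proof}

The last lemma of this section requires nothing of $a$ beyond \eqref{ell}.

\begin{lemma}\label{lin}
There are $\eps,\alpha\in(0,1)$ and $N$, depending only on $d$ and $\delta$, such
that the following holds for smooth functions.

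i) If $w\ge0$ and $L_0w\le0$ in $Q_4$, then
$\int_{Q_1}|\cD w|^\eps\le N\big(\int_{Q_4}w\big)^\eps$.

ii) If $L_0v=0$ in $Q_1$ and $0<\rho\le1/2$, then
$(\osc_{Q_\rho}v)^\eps\le N\rho^\alpha\int_{Q_1}|v|^\eps$.
\end{lemma}

\begin{proof}
Assertion ii) holds for any $\eps>0$, with $\alpha$ and $N$ also depending on $\eps$. It
combines the Krylov--Safonov H\"older estimate and the local maximum principle;
see Chapter VII of \cite{Li}.

For i) we use the parabolic $W^{2,\eps}$ estimate for supersolutions,
Proposition 3.1 of \cite{Da}. After a shift and a dilation it gives
$\eps_0,N>0$, depending only on $d$ and $\delta$, with the following property. If
$|v|\le1$ and $L_0v\le0$ in $Q_4$, and $s>0$, then $D^2v\ge-s\,\Id$ and $v_t\le s$
in $Q_1$ outside a set of measure at most $Ns^{-\eps_0}$. At such points
$-Ns\le a^{jk}D_{jk}v\le v_t\le s$, and so $|\cD v|\le Ns$.

We may assume $\int_{Q_4}w=1$. Take a smooth, concave, nondecreasing $\psi\le1$
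with $\psi(r)=r/2$ on $[0,1]$, and let $v=\psi(w/s)$. Then $L_0v\le0$, and
$\cD w=2s\cD v$ on $\{w<s\}$. Hence
$$
|Q_1\cap\{|\cD w|>Ns^2\}|\le s^{-1}+Ns^{-\eps_0},
$$
which gives i) for $\eps<\min(1,\eps_0)/2$.
\end{proof}

\section{Equations with model coefficients}\label{sec4}

In this section $d\ge m$ is arbitrary and $a$ is a model. We call a model
\emph{smooth} if all its derivatives exist and are bounded. The set of models is
convex and invariant under translations and parabolic dilations. Mollifications
of a model are smooth models. No constant below depends on their smoothness.

\begin{lemma}\label{mass}
Let $a$ be a smooth model, $q\in\cI$, and $0\le f\in C_0^\infty(Q_2)$. Let $w$ be the
bounded solution of $L_0w=-f$ for $t\le16$ which vanishes for $t\le-4$. Then
$w\ge0$ and
$$
\int_{Q_4}w\le N(d,\delta,\nu,q)\|f\|_q .
$$
\end{lemma}

\begin{proof}
By the classical theory $w$ is smooth and nonnegative, and it decays rapidly in $x$
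together with its derivatives, uniformly in $t\le16$. Let
$L'=-\partial_t+\sum_{j,k\le m}a^{jk}D_{jk}$. Since $a$ is independent of $x''$, each
term of $L_0w-L'w$ has zero integral in $x''$. (If $d=m$, integration in $x''$ is
omitted.)

For types A, C, D put $E(t)=\exp(-\int_{-4}^th\,ds)$ and
$$
W(t,x')=E(t)\int w\,dx'',\qquad F(t,x')=E(t)\int f\,dx''.
$$
Then $L'W-hW=-F$ for $t\le16$. For type B put
$$
W(x')=\int_{-4}^{16}\!\int e^{-t/\delta}w\,dx''dt,\qquad
F(x')=\int_{-4}^{16}\!\int e^{-t/\delta}f\,dx''dt .
$$
Integration by parts in $t$ gives $L'W\ge\delta^{-1}W-F\ge hW-F$.

In all cases Lemma \ref{low} provides a solution of $L'V-hV=-F$ with
$\|V\|_q\le N\|F\|_q\le N\|f\|_q$. It is smooth and bounded, by the interior
estimates for equations with smooth coefficients. Since $h\ge\delta$, the maximum
principle gives $W\le V$. Thus $\int_{Q_4}w\le N\|V\|_q$ by H\"older's inequality.
\end{proof}

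\begin{theorem}\label{model}
If $a$ is a model and $p\in\cI$, then for all $u\in W^{1,2}_p$
$$
\|\cD u\|_p\le N(d,\delta,\nu,p)\|L_0u\|_p .
$$
\end{theorem}

\begin{proof}
We may assume that $u\in C_0^\infty$ and that $a$ is smooth. Set $f=-L_0u$. Let
$\cR u=D^2_{x''}u$ for types A, C, D, and $\cR u=(u_t,D^2_{x''}u)$ for type B. The
components of $\cR$ commute with $L_0$.

We start as in Corollary 3.2 of \cite{DK}. Apply Lemma \ref{low} with $\lambda=0$ for
each fixed $x''$, or each fixed $(t,x'')$ for type B, and integrate. This gives
$$
\|\cD u\|_p\le N(\|f\|_p+\|\cR u\|_p+\|D_{x'x''}u\|_p).
$$
Dilating $x'$ in $\|D^2u\|_p\le N\|\Delta u\|_p$ we get
$\|D_{x'x''}u\|_p\le\theta\|D^2_{x'}u\|_p+N\theta^{-1}\|D^2_{x''}u\|_p$ for any
$\theta>0$. Hence
\begin{equation}\label{slice}
\|\cD u\|_p\le N\|f\|_p+N\|\cR u\|_p .
\end{equation}

It remains to estimate $\cR u$. Fix $q\in\cI$ with $q<p$, take $\eps,\alpha$ from
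Lemma \ref{lin}, and put $g=|\cR u|^\eps$. Let $\Lambda>\|f\|_{L_q(Q_2)}$, and let
$\zeta\in C_0^\infty(Q_2)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ in $Q_1$. The functions
$$
f_\pm=\tfrac12\zeta\big(\sqrt{f^2+\Lambda^2}\pm f\big)\in C_0^\infty(Q_2)
$$
are nonnegative, $f_+-f_-=\zeta f$, and $\|f_\pm\|_q\le N\Lambda$. Let $w_\pm$ be the
corresponding solutions from Lemma \ref{mass} and $w=w_+-w_-$. By that lemma and
Lemma \ref{lin} i),
$$
\int_{Q_1}|\cR w|^\eps\le N\Lambda^\eps .
$$
The function $v=u-w$ satisfies $L_0v=0$ in $Q_1$, and so does each component of
$\cR v$. By Lemma \ref{lin} ii), for $\rho\le1/2$,
$$
\sup_{Q_\rho}|\cR v-\cR v(0)|^\eps\le N\rho^\alpha\int_{Q_1}|\cR v|^\eps
\le N\rho^\alpha\big((g)_{Q_1}+\Lambda^\eps\big).
$$
Also $|g-|\cR v(0)|^\eps|\le|\cR v-\cR v(0)|^\eps+|\cR w|^\eps$. We average over
$Q_\rho$ and let $\Lambda\downarrow\|f\|_{L_q(Q_2)}$ to obtain
$$
(|g-(g)_{Q_\rho}|)_{Q_\rho}\le N\rho^\alpha(g)_{Q_1}
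+N\rho^{-d-2}(|f|^q)_{Q_2}^{\eps/q}.
$$
By translation and dilation it follows that everywhere
$$
g^\#\le N\rho^\alpha\,\bM g+N\rho^{-d-2}\big(\bM(|f|^q)\big)^{\eps/q}.
$$
The Fefferman--Stein theorem in $L_{p/\eps}$ and the boundedness of $\bM$ in
$L_{p/\eps}$ and $L_{p/q}$ now yield
$$
\|\cR u\|_p^\eps\le N\rho^\alpha\|\cR u\|_p^\eps+N\rho^{-d-2}\|f\|_p^\eps .
$$
Choose $\rho$ with $N\rho^\alpha\le1/2$ and use \eqref{slice}.
\end{proof}

The parameter $\lambda$ is introduced by Agmon's device, which we record for a
general $L$.

\begin{lemma}\label{agmon}
Let $y$ be an additional space variable and $\tilde L=L+D_y^2$. Suppose that
$\|\cD v\|_p\le N_1(\|\tilde Lv\|_p+\|v\|_p)$ for all $v\in C_0^\infty(\bR^{d+2})$. Then
\eqref{est} holds for $T=\infty$ and $\lambda\ge\lambda_0$, with $\lambda_0$ and $N$
depending only on $d,p,N_1$.
\end{lemma}

\begin{proof}
Fix a nonzero $\zeta\in C_0^\infty(\bR)$. For $u\in C_0^\infty$ take
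$v=u\zeta(y)\cos(\sqrt\lambda y)$. The $L_p(\bR)$ norm of $\zeta(y)\cos(\sqrt\lambda y)$
is bounded away from zero uniformly in $\lambda$, and
$\|v_{yy}+\lambda v\|_p\le N(1+\sqrt\lambda)\|u\|_p$. Hence
$$
\lambda\|u\|_p+\|\cD u\|_p\le N\|Lu-\lambda u\|_p+N(1+\sqrt\lambda)\|u\|_p .
$$
The last term is absorbed for large $\lambda$, and $Du$ is estimated by interpolation.
\end{proof}

\begin{corollary}\label{solv}
Let $a$ be a model, $L=L_0$, and $p\in\cI$. Then \eqref{est} holds for $T=\infty$ and all
$\lambda\ge0$ with $N=N(d,\delta,\nu,p)$. For $\lambda>0$ the operator
$L_0-\lambda:W^{1,2}_p\to L_p$ is an isomorphism.
\end{corollary}

\begin{proof}
Since $\diag(a,1)$ is a model in dimension $d+1$, Theorem \ref{model} and Lemma
\ref{agmon} give the estimate for large $\lambda$. Dilations extend it to all
$\lambda>0$, and continuity to $\lambda=0$. The method of continuity gives the rest.
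\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

Fix exponents $q<q_1<p<q_2$ in $\cI$, depending only on $p$ and $\nu$. In the next two
lemmas $N=N(d,\delta,\nu,p)$.

\begin{lemma}\label{split}
Let $\bar a$ be a rotated smooth model, $\bar L=-\partial_t+\bar a^{jk}D_{jk}$, and
$u\in C_0^\infty$. In any cylinder $Q$ one can write $\cD u=F+G$ so that
$$
(|F|^q)_Q\le N(|\bar Lu|^q)_{2Q},\qquad
(|G|^{q_2})_Q^{1/q_2}\le N(|\cD u|^q)_{2Q}^{1/q}.
$$
\end{lemma}

\begin{proof}
We may assume that $Q=Q_1$ and that $\bar a$ is a model. Put
$$
w=e^t(\bar L-1)^{-1}(e^{-t}1_{Q_2}\bar Lu).
$$
By Corollary \ref{solv}, $\|w\|_{W^{1,2}_q(Q_2)}\le N\|\bar Lu\|_{L_q(Q_2)}$, so
$F=\cD w$ has the required bound. The function $v=u-w$ satisfies $\bar Lv=0$ in $Q_2$,
hence is smooth there, and $\|\cD v\|_{L_q(Q_2)}\le N\|\cD u\|_{L_q(Q_2)}$. By the
parabolic Poincar\'e inequality, after subtracting from $v$ an affine function of $x$
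we have
$$
\|v\|_{W^{1,2}_q(Q_2)}\le N\|\cD u\|_{L_q(Q_2)}.
$$
Let $q\le s<s'\le q_2$, $1/s-1/s'<1/(d+2)$, and $1\le r'<r\le2$. Theorem \ref{model},
applied to $v$ times a cutoff function, and the parabolic embedding theorem give
$$
\|v\|_{W^{1,2}_{s'}(Q_{r'})}\le N'\big\||v|+|Dv|\big\|_{L_{s'}(Q_r)}
\le N'\|v\|_{W^{1,2}_s(Q_r)},
$$
where $N'$ also depends on $s,s',r,r'$. Finitely many such steps lead from
$W^{1,2}_q(Q_2)$ to $W^{1,2}_{q_2}(Q_1)$. This is the bound for $G=\cD v$.
\end{proof}

\begin{lemma}\label{local}
There is $\gamma=\gamma(d,\delta,\nu,p)>0$ such that, under Assumption \ref{as}
$(\gamma)$, we have $\|\cD u\|_p\le N\|L_0u\|_p$ for all $u\in C_0^\infty(Q_{R_0})$.
\end{lemma}

\begin{proof}
Put $U=|\cD u|^q$, $\sigma=1-q/q_1$, and
$$
\Psi=\bM(|L_0u|^q)+\gamma^\sigma\big(\bM(|\cD u|^{q_1})\big)^{q/q_1}.
$$
Given a cylinder $Q$, let $Q'=2Q$ if the radius of $2Q$ is at most $R_0$, and
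$Q'=Q_{R_0}$ otherwise. Then $|Q'|\le|2Q|$ and $u=0$ in $2Q\setminus Q'$. There is a
rotated smooth model $\bar a$ with $(|a-\bar a|)_{Q'}\le2\gamma$. As $a-\bar a$ is
bounded, H\"older's inequality gives $(|\bar Lu|^q)_{2Q}\le N\inf_{2Q}\Psi$. By Lemma
\ref{split}, $\cD u=F+G$ in $Q$ with
\begin{equation}\label{FG}
(|F|^q)_Q\le N\inf_{2Q}\Psi,\qquad
(|G|^{q_2})_Q\le N\big(\inf_{2Q}\bM U\big)^{q_2/q}.
\end{equation}

We claim that for $\Lambda>7^{d+2}$ and $\eta,s>0$
\begin{equation}\label{good}
|\{\bM U>\Lambda s,\ \Psi\le\eta s\}|\le N(\eta+\Lambda^{-q_2/q})\,|\{\bM U>s\}| .
\end{equation}
The set $\Omega=\{\bM U>s\}$ is open and bounded. Around each of its points take the
largest cylinder contained in $\Omega$. Vitali's lemma selects disjoint cylinders $Q^i$
from this family with $\Omega\subset\bigcup5Q^i$. The closure of $Q^i$ contains a
point $z_i$ with $\bM U(z_i)\le s$.

Let $z\in5Q^i$ belong to the set on the left of \eqref{good}. If a cylinder $Q\ni z$
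is at least as large as $Q^i$, then $z_i\in7Q$ and $(U)_Q\le7^{d+2}s$. Smaller cylinders
containing $z$ lie in $7Q^i$. Hence $\bM(U1_{7Q^i})(z)>\Lambda s$. If such a $z$ exists,
\eqref{FG} for $7Q^i$ gives $(|F|^q)_{7Q^i}\le N\eta s$ and
$(|G|^{q_2})_{7Q^i}\le Ns^{q_2/q}$. The weak type estimates for $\bM$ then show that
the measure of the set of these $z$ is at most
$$
\frac N{\Lambda s}\int_{7Q^i}|F|^q+\frac N{(\Lambda s)^{q_2/q}}\int_{7Q^i}|G|^{q_2}
\le N(\eta+\Lambda^{-q_2/q})|Q^i| .
$$
Summation over $i$ proves \eqref{good}.

Let $r=p/q$. Multiplying \eqref{good} by $s^{r-1}$ and integrating, we get
$$
\|\bM U\|_r^r\le N\Lambda^r(\eta+\Lambda^{-q_2/q})\|\bM U\|_r^r
+(\Lambda/\eta)^r\|\Psi\|_r^r .
$$
The left side is finite. Since $p<q_2$, we can choose $\Lambda$ and then $\eta$ so that
the first term on the right is absorbed. Since $p>q_1$, it follows that
$$
\|\cD u\|_p^q\le N\|\Psi\|_r\le N\|L_0u\|_p^q+N\gamma^\sigma\|\cD u\|_p^q .
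$$
It remains to take $\gamma$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u\in C_0^\infty$ and fix $\zeta\in C_0^\infty(Q_{R_0})$ with $\|\zeta\|_p=1$. Apply
translates of Lemma \ref{local} to $u\zeta(\cdot-z)$ and integrate the $p$th powers over
$z\in\bR^{d+1}$. This bounds $\|\cD u\|_p$ by $N(\|Lu\|_p+\|Du\|_p+\|u\|_p)$, and the term
with $Du$ is removed by interpolation. The matrix $\diag(a,1)$ satisfies Assumption
\ref{as} $(N(d)\gamma)$ in dimension $d+1$. So, after $\gamma$ is decreased, the same bound
holds for $L+D_y^2$, and Lemma \ref{agmon} gives i) for $T=\infty$. The estimate is
uniform along the family $\theta L+(1-\theta)(\Delta-\partial_t)$, $\theta\in[0,1]$, so
ii) for $T=\infty$ follows by the method of continuity. Assertion iii) for $T=\infty$ is
Corollary \ref{solv}.

Let $T<\infty$, $\lambda\geq\lambda_0$, and $\lambda>0$. The method of continuity also
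applies in the subspaces of functions vanishing for $t<T$. Hence $(L-\lambda)^{-1}f$
vanishes for $t<T$ whenever $f$ does. Given $u\in W^{1,2}_p(\bR^{d+1}_T)$, extend it
evenly across $t=T$ and put
$$
w=(L-\lambda)^{-1}\big(1_{t<T}(Lu-\lambda u)\big).
$$
Then $u=w$ for $t<T$, which gives \eqref{est} and uniqueness. Existence is obtained by
restriction from the whole space, and the case $\lambda=0$ by passing to the limit.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec6}

The examples come from staircase laminates, as in \cite{AFS,DL}; see also \cite{LST}
for a construction with three elliptic variables. We do not build the laminates
explicitly but work with a separately convex envelope. Let $Ju$ be one of
$$
(D_{11}u,D_{22}u),\qquad(u_t,D_{11}u),\qquad(u_t,D_{11}u,D_{22}u),
$$
where $u$ is a function of the $n=2$ or $3$ variables that occur. The $j$th component of
$Ju$ is a derivative of order $l_j\in\{1,2\}$ in the $j$th variable. Let $e_1,\dots,e_n$
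be the standard basis of $\bR^n$.

\begin{lemma}\label{stair}
Let $F$ be continuous on $\bR^n$ and positively homogeneous of degree $p$. Suppose that
$z\in\bR^n$, $s_j>0$, $s_1+\dots+s_n=p$, and
$$
F(y_j)<0,\quad\text{where}\quad y_j=z-(z^j/s_j)e_j,\quad j=1,\dots,n .
$$
Then $\int F(Ju)<0$ for some $u\in C_0^\infty(\bR^n)$.
\end{lemma}

\begin{proof}
Assume the contrary. With $\Pi=(0,1)^n$ define
$$
G(y)=\inf\Big\{\int_\Pi F(y+Ju):u\in C_0^\infty(\Pi)\Big\}\in[-\infty,\infty).
$$
Then $G\le F$, $G(0)=0$, and $G$ is positively homogeneous of degree $p$. We claim that
\begin{equation}\label{sep}
G(y)\le\theta G(y')+(1-\theta)G(y'')
\end{equation}
if $y=\theta y'+(1-\theta)y''$, $0<\theta<1$, and $y'-y''$ is parallel to $e_j$.

Take a smooth $1$-periodic $\phi$ such that $y+\phi^{(l_j)}e_j$ stays in the segment
$[y',y'']$ and equals $y'$ and $y''$ on intervals of lengths close to $\theta$ and
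$1-\theta$. Take $\chi\in C_0^\infty(\Pi)$, $0\le\chi\le1$, equal to $1$ on a cube of
volume close to $1$. Put $u(\xi)=\eps^{l_j}\chi(\xi)\phi(\xi^j/\eps)$. For small $\eps$ the
function $y+Ju$ stays within distance $1$ of the segment, and equals $y'$ and $y''$ on open
sets of measures close to $\theta$ and $1-\theta$. Fill these sets, up to a small
measure, by finitely many disjoint parabolic dilates of $\Pi$. On them add to $u$ copies of
arbitrary competitors for $G(y')$ and $G(y'')$, respectively, rescaled by
$v\mapsto r^2v(t/r^2,x/r)$. This rescaling preserves the values of $Jv$, and
\eqref{sep} follows.

If $G=-\infty$ at some point, then by \eqref{sep} the same is true on each coordinate line
through it, and hence everywhere. As $G(0)=0$, the function $G$ is finite.

For small $\eps>0$ put $z_0=z$, $z_j=z_{j-1}+\eps z^je_j$, and
$\tilde y_j=z_{j-1}-(z^j/s_j)e_j$. Then $(1+\eps s_j)z_{j-1}=z_j+\eps s_j\tilde y_j$, and
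$\tilde y_j\to y_j$ as $\eps\to0$. By \eqref{sep} there is $c_0>0$, independent of $\eps$,
such that
$$
(1+\eps s_j)G(z_{j-1})\le G(z_j)+\eps s_jF(\tilde y_j)\le G(z_j)-c_0\eps .
$$
Since $z_n=(1+\eps)z$, these inequalities give
$$
G(z)\prod_j(1+\eps s_j)\le(1+\eps)^pG(z)-c_0\eps .
$$
The two factors of $G(z)$ differ by $O(\eps^2)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For a constant diagonal $m\times m$ matrix $a_j$, the expression $-u_t+\tr(a_jD^2u)$ is a
linear form $\ell_j(Ju)$. In each case we list $z$, $s_j$, and $a_j$ such that
$\sum s_j=p$, the entries on the diagonal of $a_j$ lie in $[\nu,\nu^{-1}]$, and
\begin{equation}\label{null}
y_j\ne0,\qquad\ell_j(y_j)=0 .
\end{equation}

\emph{Types A and B.} Let $Ju=(D_{11}u,D_{22}u)$, $\rho=|1-2/p|\in[\nu^2,1)$, and
$s_1=s_2=p/2$. Take $z=(1,1)$ if $p<2$ and $z=(1,-1)$ if $p>2$. Then
$y_1=\pm(\rho,-1)$ and $y_2=(1,-\rho)$. Take
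$$
a_1=\diag(\rho^{-1/2},\rho^{1/2}),\qquad a_2=\diag(\rho^{1/2},\rho^{-1/2}).
$$
These matrices have equal traces. They also serve for type C when $p\ge2/(1-\nu^2)$.

\emph{Type D.} Let $Ju=(u_t,D_{11}u)$, $\rho=|1-2/p|\in[\nu,1)$, and $s_1=s_2=p/2$. Take
$z=(-1,1)$ if $p<2$ and $z=(1,1)$ if $p>2$. Then $y_1=(\rho,1)$ and $y_2=\pm(1,\rho)$.
Take $a_1=\rho$, $a_2=\rho^{-1}$.

\emph{Type C, $p\le(3-\nu)/(1+\nu)$.} Let $Ju=(u_t,D_{11}u,D_{22}u)$ and write
$p=(3-\rho)/(1+\rho)$ with $\rho\in[\nu,1)$. Take
$$
z=(\rho-1,1,1),\qquad s_1=\frac{1-\rho}{1+\rho},\qquad s_2=s_3=\frac1{1+\rho}.
$$
Then $y_1=(2\rho,1,1)$, $y_2=(\rho-1,-\rho,1)$, and $y_3=(\rho-1,1,-\rho)$. Take
$a_1=\rho\,\Id$, $a_2=\diag(\rho^{-1},\rho)$, $a_3=\diag(\rho,\rho^{-1})$.

\emph{Type C, $p\ge(1+7\nu^2)/(1-\nu^2)$.} With the same $J$, write
$p=(1+7\rho^2)/(1-\rho^2)$ with $\rho\in[\nu,1)$. Put $\tau=(1+3\rho^2)/(2\rho)$,
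$\beta=(3\rho^2-1)/(2\rho^2)$, and take
$$
z=(\tau,1,1),\qquad s_1=\frac{1+3\rho^2}{1-\rho^2},\qquad
s_2=s_3=\frac{2\rho^2}{1-\rho^2}.
$$
Then $y_1=(2\rho,1,1)$, $y_2=(\tau,\beta,1)$, and $y_3=(\tau,1,\beta)$. Take
$a_1=\rho\,\Id$, $a_2=\diag(\rho,\rho^{-1})$, $a_3=\diag(\rho^{-1},\rho)$.

By \eqref{null}, for each integer $i\ge1$ Lemma \ref{stair} applies to
$F(y)=i^p\min_j|\ell_j(y)|^p-|y|^p$. We obtain $u_i\in C_0^\infty$ with
$$
i\,\big\|\min_j|\ell_j(Ju_i)|\big\|_p<\|Ju_i\|_p .
$$
This inequality is invariant under translations and parabolic dilations. So we may also
assume that $i\|u_i\|_p\le\|Ju_i\|_p$ and that the supports of the $u_i$ are disjoint. On
the support of $u_i$ let $a'=a_j$, where $j$ is the first index at which the minimum is
attained, and let $a'=a_1$ elsewhere. For this single measurable $a'$ and all $i$,
$$
\|-\partial_tu_i+\tr(a'D^2u_i)\|_p+\|u_i\|_p<(2/i)\|Ju_i\|_p .
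$$
Finally, set $a=\diag(a',\Id)$, which is a model of the required type. Multiply $u_i$ by
$\eta(\cdot/R)$, where $\eta$ is a nonzero test function of the variables on which $u_i$
does not depend, and let $R\to\infty$. We see that \eqref{weak}, and for types A and B
also its elliptic analogue, can hold only with $N\ge i/2$. Since $i$ is arbitrary, this
completes the proof.
\end{proof}

\end{document}
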